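\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hh}{\mathbb H^2}

\title{A short proof of the hot spots theorem for convex\\ hyperbolic domains with small eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatcher proved that if the first positive Neumann eigenvalue of a finite-area convex domain in the hyperbolic plane is at most $1/4$, then its eigenfunctions have no interior critical points. We give a short proof from Rayleigh's principle, interior analyticity and the Jordan curve theorem for polygons. It needs no structure theory of nodal sets, no spectral information about the hyperbolic plane, and no boundary regularity. It also gives a pointwise lower bound for the gradient.
\end{abstract}

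\section{Introduction}

Throughout, $\Omega\subset\Hh$ is a geodesically convex open set of finite area, possibly unbounded, and functions are real-valued. The Neumann Laplacian is the operator of the form $\int_\Omega|\nabla f|^2$ on $H^1(\Omega)$.

\begin{theorem}[Hatcher {\cite[Theorem 1.1]{H}}]\label{main}
If $\mu\in(0,1/4]$ is the least element of the positive Neumann spectrum of $\Omega$, then no eigenfunction $u$ for $\mu$ has a critical point in $\Omega$.
\end{theorem}

\paragraph{Known proofs.}
The simplest previous proof we know is Hatcher's. It adapts a Euclidean method of Miyamoto \cite{M}, also used by Rohleder \cite{R}. Given a critical point $p$, one takes the radial solution $J$ of $\Delta J+\mu J=0$ centred at $p$ and sets $w=u(p)J-u$. One shows that the nodal set of $w$ has no loops and follows its arcs to the boundary. This produces two positive nodal domains, on which one applies Green's formula. The case $u(p)=0$ is treated separately. Deng, Jiang and Yang \cite{DJY} use the same scheme to locate critical points in $\mathbb S^2$ and $\Hh$.

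By a different method, OpenAI \cite{O} excluded interior critical points on smooth bounded simply connected Euclidean domains. Deng, Jiang, Yang and Zou \cite{DJYZ} did so on bounded simply connected Lipschitz domains in $\Hh$, with no restriction on $\mu$. Their theorem contains the bounded case of Theorem~\ref{main}, but not unbounded domains such as ideal polygons. Its proof is much longer, and uses a Hodge decomposition, the Riemann map and a kernel inequality for Hilbert-space-valued functions.

\paragraph{What is new.}
We keep Miyamoto's function $w$, and Courant's idea of using its restrictions to nodal domains as test functions. Two observations make the rest of the scheme unnecessary.

\begin{enumerate}
\item \emph{Nodal loops need not be excluded.} If two positive sectors of $w$ at $p$ lie in the same nodal domain, that domain encloses a negative one. An enclosed domain gives an equally good test function, whatever its sign. So we never need to know what the nodal set looks like or where it goes.
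\item \emph{One integration along rays handles every test function.} The only inequality needed, \eqref{ray} below, is the fundamental theorem of calculus on geodesic rays. It covers positive and enclosed nodal domains together, and corners and cusps need no extra argument.
\end{enumerate}

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.57\textwidth}p{0.33\textwidth}}
\hline
Ingredient of the proof in \cite{H} & Here\\
\hline
The spectral bound for $\Hh$ (used three times) & not needed\\
Absence of nodal loops, for $u$ and for $w$ & not needed\\
The separate case $u(p)=0$, and Courant's theorem & not needed\\
Legendre functions and the maximum principle & an average of $y^s$\\
Cheng's theorem on nodal sets \cite{C} & one Taylor term\\
Continuing nodal arcs to four distinct boundary points & one polygon inside $\Omega$\\
Normal derivatives, and Green's formula on possibly rough or unbounded nodal domains & integration along rays\\
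\hline
\end{tabular}
\end{center}

At no extra cost, the proof shows more. Write $J_q$ for the radial solution centred at $q$, with $J_q(q)=1$. We prove that
\begin{equation}\label{star}
\text{for every $q\in\Omega$, the quotient $u/J_q$ has no critical point in $\Omega$.}\tag{$*$}
\end{equation}
Theorem~\ref{main} follows, because $\nabla(u/J_q)(q)=\nabla u(q)$.

Section~\ref{proof} is the whole proof. Section~\ref{more} deduces a gradient bound from \eqref{star} and recovers Hatcher's companion theorem for the mixed problem.

\section{The proof}\label{proof}

We use the upper half-plane model, in which $\Delta=y^2(\partial_x^2+\partial_y^2)$. For $f,g\in H^1(\Omega)$ put
\[
Q(f,g)=\int_\Omega\bigl(\langle\nabla f,\nabla g\rangle-\mu fg\bigr)\,dA .
\]
The eigenvalue equation says that $Q(u,g)=0$ for all $g\in H^1(\Omega)$. In particular $\int_\Omega u=0$. Besides the Jordan curve theorem for polygons, we use two textbook facts.
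\begin{itemize}
\item[(R)] \emph{Rayleigh's principle.} If $f\in H^1(\Omega)$, $\int_\Omega f=0$ and $Q(f,f)\le0$, then $\Delta f+\mu f=0$. This follows from the spectral theorem, since the spectrum on the orthogonal complement of the constants lies in $[\mu,\infty)$.
\item[(A)] \emph{Analyticity.} Weak solutions of $\Delta f+\mu f=0$ are real analytic in $\Omega$ \cite[Theorem 7.5.1]{Ho}.
\end{itemize}

\paragraph{Step 1: the radial solution.}
Fix $q\in\Omega$. After an isometry, $q=i$. Since $\mu\le1/4$, there is a real $s$ with $s(1-s)=\mu$, and then $y^s$ is a positive solution of $\Delta f+\mu f=0$. Its average over the rotations about $q$ is a positive radial solution $J=J_q$ with $J(q)=1$. In geodesic polar coordinates $(r,\theta)$ at $q$, the equation for $J$ integrates to
\begin{equation}\label{m}
m(r):=-J'(r)\sinh r=\mu\int_0^rJ(t)\sinh t\,dt\ \ge 0 .
\end{equation}
Hence $0<J\le1$ and $|J'|\le\mu$. As the area is finite, $J\in H^1(\Omega)$.

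By convexity, $\Omega=\{r<R(\theta)\}$ with $0<R(\theta)\le\infty$. Let $f\in H^1(\Omega)$ be locally Lipschitz and \emph{nonnegative outside a compact subset of $\Omega$}. By \eqref{m} we have $(J'\partial_rf-\mu Jf)\sinh r=-\partial_r(mf)$, so
\begin{equation}\label{ray}
Q(J,f)=-\int_0^{2\pi}\!\!\int_0^{R(\theta)}\partial_r(mf)\,dr\,d\theta
=-\int_0^{2\pi}\lim_{r\uparrow R(\theta)}m(r)f(r,\theta)\,d\theta\ \le\ 0 .
\end{equation}
The limit exists for almost every $\theta$ by Fubini's theorem. It is nonnegative because each ray eventually leaves every compact subset of $\Omega$.

\paragraph{Step 2: two nodal domains.}
Suppose that $u/J$ has a critical point $p\in\Omega$. Changing the sign of $u$ if necessary, assume $c:=u(p)/J(p)\ge0$. Then
\[
w=cJ-u\in H^1(\Omega)
\]
satisfies $\Delta w+\mu w=0$, $w(p)=0$ and $\nabla w(p)=0$. Also $w\not\equiv0$, since $u$ changes sign and $J$ does not. A \emph{nodal domain} is a component of $\{w\neq0\}$.

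\medskip\noindent
\textbf{Claim.} \emph{There are at least three nodal domains. Two of them, $U$ and $V$, can be chosen so that $w>0$ on $U\cup V$ outside a compact subset of $\Omega$.}
\medskip

By (A), the Taylor series of $w$ at $p$ has a first nonzero homogeneous term $P$, of some degree $k\ge2$. Comparing terms of degree $k-2$ in $w_{xx}+w_{yy}=-\mu y^{-2}w$ shows that $P$ is harmonic. So $P=a\rho^k\cos k(\phi-\phi_0)$ with $a>0$, in Euclidean polar coordinates $(\rho,\phi)$ at $p$. For small $\varepsilon$, the function $w$ therefore has sign $(-1)^j$ on the segment
\[
S_j=\{0<\rho\le\varepsilon,\ \phi=\phi_0+j\pi/k\},\qquad j=0,1,2,3 .
\]
These four segments are distinct and in cyclic order, as $k\ge2$. Let $U_j$ be the nodal domain containing $S_j$.

If $U_0\ne U_2$, take $U=U_0$ and $V=U_2$. The third domain is $U_1$.

If $U_0=U_2$, take a simple polygonal path in $U_0$ from $S_0$ to $S_2$, shortened so that it meets $S_0\cup S_2$ only at its ends. Close it up through $p$ along $S_0$ and $S_2$. This gives a simple closed polygon $\gamma\subset\Omega$ on which $w\ge0$. The negative domains $U_1$ and $U_3$ avoid $\gamma$, and $S_1$ and $S_3$ leave $p$ on opposite sides of $\gamma$. So one of $U_1,U_3$ lies inside $\gamma$ and the other lies outside. Let $V$ be the inner one and let $U=U_0$. The outer one is the third domain. Since $\Omega$ is simply connected, $\gamma$ and its inside form a compact subset of $\Omega$, and this set contains $V$. The Claim follows.

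\paragraph{Step 3: the contradiction.}
Let $w_U=w\mathbf 1_U$. Since $w$ is smooth and vanishes on $\Omega\cap\partial U$, the function $w_U$ is locally Lipschitz, with gradient $\mathbf 1_U\nabla w$ almost everywhere. Hence $w_U\in H^1(\Omega)$. By the Claim, \eqref{ray} applies to it, and so
\begin{equation}\label{test}
Q(w_U,w_U)=Q(w,w_U)=c\,Q(J,w_U)-Q(u,w_U)=c\,Q(J,w_U)\le0 .
\end{equation}
The same holds for $w_V=w\mathbf 1_V$. As $\int_\Omega w_V\neq0$, we can choose $t\in\mathbb R$ so that $f=w_U+tw_V$ has mean zero. Since $U$ and $V$ are disjoint,
\[
Q(f,f)=Q(w_U,w_U)+t^2Q(w_V,w_V)\le0 .
\]
By (R) and (A), $f$ is analytic in $\Omega$. But $f$ is nonzero on $U$ and vanishes on the third nodal domain, which is open. This contradiction proves \eqref{star} and Theorem~\ref{main}. \qed

\section{Two by-products}\label{more}

The freedom to move $q$ in \eqref{star} makes Theorem~\ref{main} quantitative. To our knowledge, the following bound is new.

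\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, every $p\in\Omega$ satisfies
\[
|\nabla u(p)|>\mu\tanh(d/2)\,|u(p)|,\qquad d=\operatorname{dist}(p,\partial\Omega).
\]
\end{corollary}

\begin{proof}
If $u(p)=0$, this is Theorem~\ref{main}, so assume $u(p)>0$. The function $\psi=-J'/J$ is continuous and $\psi(0)=0$. Since $J$ is strictly decreasing, \eqref{m} gives
\[
\psi(d)>\mu\,\frac{\cosh d-1}{\sinh d}=\mu\tanh(d/2).
\]
If the bound fails, then $|\nabla u(p)|/u(p)=\psi(r)$ for some $r\in(0,d)$. Let $q\in\Omega$ be the point at distance $r$ from $p$ in the direction of $\nabla u(p)$. Then $\nabla\log J_q(p)=\nabla\log u(p)$, contradicting \eqref{star}.
\end{proof}

For the mixed problem, let $D\subset\partial\Omega$ be a connected arc. The form domain is the space $H^1_D$ of functions in $H^1(\Omega)$ with zero trace on $D$.

\begin{theorem}[Hatcher {\cite[Theorem 1.4]{H}}]
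If $\mu\in(0,1/4]$ is the least element of the mixed spectrum, then no mixed eigenfunction $u$ for $\mu$ has a critical point in $\Omega$.
\end{theorem}

\begin{proof}
Let $D^\circ$ be $D$ without its endpoints. It is nonempty because $\mu>0$. We use two standard properties of $u$. As a ground state, it may be taken positive. It also tends to $0$ at each point of $D^\circ$, because a convex domain satisfies the exterior cone condition \cite[\S8.10]{GT}.

Suppose $\nabla u(p)=0$, and let $w=u(p)J_p-u$. Each $\xi\in D^\circ$ is the centre of a disc $B$ such that $w>0$ on $B\cap\Omega$. In particular $w\not\equiv0$, so the Claim applies. The convex set $B\cap\Omega$ lies in a single nodal domain $W$. This domain is locally constant in $\xi$, so it is the same for all $\xi\in D^\circ$. (This use of the connectedness of $D$ is Hatcher's.)

One of $U,V$, say $U$, differs from $W$. Then $w_U$ vanishes near $D^\circ$, so $w_U\in H^1_D$ and $Q(u,w_U)=0$. Thus \eqref{test} holds, and $w_U$ minimizes the Rayleigh quotient on $H^1_D$. It is therefore an eigenfunction, hence analytic. But it vanishes on $V$ and not on $U$, a contradiction.
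\end{proof}

\paragraph{Further credit.}
Averaging $y^s$ is the classical construction of spherical functions. The harmonicity of the leading Taylor term is also classical, and is the starting point of \cite{C}. On a smooth bounded domain, $h=u/J$ solves the weighted Steklov problem $\operatorname{div}(J^2\nabla h)=0$, $\partial_\nu h=-(\partial_\nu J/J)h$. So \eqref{star} is akin to the bounds of Alessandrini and Magnanini \cite{AM} on critical points of Steklov eigenfunctions. Their results are not used here.

\end{document}
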